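\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ray}{\mathcal{R}}

\begin{document}

\title{A short proof of upper bounds for Courant-sharp Neumann and Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the geometric bounds of Gittins and L\'ena for the Courant-sharp Neumann and Robin eigenvalues of a $C^2$ domain in $\RR^n$. We show that if the domain is a union of balls of radius $r$, then these eigenvalues are at most $C_nr^{-2}$. The proof uses no boundary coordinates and no reflection, and it is the same in every dimension. For convex domains, we also show that $r$ can be taken to be the inradius, so that the curvature drops out of the bounds.
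\end{abstract}

\paragraph{MSC classification (2010):} 35P15, 35P05.

\section{Introduction}

\subsection{Statement of the problem}

Throughout, $\Omega\subset\RR^n$, $n\ge2$, is a bounded, connected, open set with Lipschitz boundary, and $\beta\in L^\infty(\partial\Omega)$ is non-negative. We write
\[
0\le\mu_1\le\mu_2\le\dots
\]
for the eigenvalues, repeated according to multiplicity, of the Laplacian on $\Omega$ with the Robin condition $\partial_\nu u+\beta u=0$. The Neumann problem is the case $\beta=0$. The nodal domains of an eigenfunction $u$ are the components of $\{x\in\Omega\,;\,u(x)\ne0\}$, and $\nu(u)$ is their number. Courant's theorem states that $\nu(u)\le k$ if $u$ is associated with $\mu_k$. When equality holds for some such $u$, we say that $\mu_k$ is \emph{Courant-sharp}.

For the Dirichlet problem, equality occurs only finitely often \cite{Pl,BM}, and geometric bounds for the last occurrence are given in \cite{BH,vdBG}. For the Neumann problem, finiteness is due to Polterovich \cite{Po} for piecewise analytic planar domains, to L\'ena \cite{Le} for $C^{1,1}$ domains (also with $\beta\ge0$), and to De Ponti, Farinelli and Violo \cite{DFV} for a class containing all Lipschitz domains.

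Gittins and L\'ena \cite{GL} made L\'ena's result quantitative when $\partial\Omega$ is $C^2$. Let $t_+$ be the reciprocal of the largest absolute value of a principal curvature of $\partial\Omega$. Let $\underline\delta_+$ be the cut-distance, that is, the largest $\delta$ such that
\[
\operatorname{dist}(y+t\,\mathbf n(y),\partial\Omega)=t\qquad\text{for all }y\in\partial\Omega,\ 0\le t\le\delta,
\]
where $\mathbf n$ is the inward unit normal. Put
\[
\delta_0:=\min\{t_+,\underline\delta_+\},\qquad \rho:=|\partial\Omega|^{\frac12}\,|\Omega|^{\frac1{2n}-\frac12}.
\]
The main result of \cite{GL} (Propositions 1.1, 8.3 and 9.4) is that, for convex $\Omega$, a Courant-sharp $\mu_k$ satisfies
\begin{equation}\label{eqGL}
\mu_k\le C\left(\frac{|\Omega|^{2/n}}{t_+^4}+\frac{\rho^8}{|\Omega|^{2/n}}\right),\qquad
k\le C'\left(\frac{|\Omega|^2}{t_+^{2n}}+\rho^{4n}\right),
\end{equation}
where $C$ and $C'$ depend only on $n$. Without convexity, Propositions 7.1 and 9.2 of \cite{GL} bound $\mu_k$ in terms of $|\Omega|$, $\rho$ and $\delta_0$. For $n\ge3$, the corrigendum to \cite{GL} replaces $\delta_0$ by a quantity that also involves the exterior cut-distance. Later work extends such bounds to planar domains with corners and thin necks \cite{BCM}, and to $\beta$ of either sign \cite{GHLS}. We do not consider negative $\beta$ here.

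\subsection{Goal of the article}

Our purpose is to derive the bounds of \cite{GL} from the following statement, which has an elementary proof. We write $\omega_n$ for the volume of the unit ball.

\begin{prop}\label{propMain}
There are constants $C_n$ and $C_n'$, depending only on $n$, with the following property. If $\Omega$ is a union of open balls of radius $r$ and $\mu_k$ is Courant-sharp, then
\begin{equation}\label{eqMain}
\mu_k\le \frac{C_n}{r^2}\qquad\text{and}\qquad k\le C_n'\,\frac{|\Omega|}{r^n}.
\end{equation}
In the plane, one can take $C_2=10^8$ and $C_2'=1.1\times10^9$.
\end{prop}

\begin{cor}\label{corGL}
Let $\partial\Omega$ be $C^2$ and let $\mu_k$ be Courant-sharp. Then \eqref{eqMain} holds with $r=\delta_0$, and in particular
\begin{equation}\label{eqGeneral}
\mu_k\le\max\left(\frac{|\Omega|^{2/n}}{\delta_0^4},\frac{C_n^2}{|\Omega|^{2/n}}\right).
\end{equation}
If $\Omega$ is also convex, then \eqref{eqGL} holds, even without the terms containing $\rho$.
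\end{cor}

Inequality \eqref{eqGeneral} gives the bounds of \cite{GL} for non-convex domains, with the interior cut-distance alone in every dimension.

As in \cite{Le,GL}, we divide the nodal domains into bulk domains and boundary domains. In those articles, the boundary domains are straightened and reflected so that the Faber--Krahn inequality applies to them. However, they only need to be counted up to a constant factor. For this it is enough to estimate the integral of $|f(x+h)-f(x)|^2$ from above and from below (Lemma~\ref{lemRough}). This replaces the tubular coordinates, the reflection, and the isoperimetric argument of the corrigendum. The same lemma bounds $k$, so we need no upper bound for the counting function. We also define the two types of domain by Rayleigh quotients instead of by mass, which removes a parameter and all the cross terms.

Several ideas come from earlier work. A non-sharp Faber--Krahn inequality relative to $\Omega$ takes the place of reflection in \cite{DFV,GHLS}, where it rests on the analysis of uniform domains in metric measure spaces; see \cite{FH} for a similar scheme. Deriving such an inequality from translations is in the spirit of Coulhon and Saloff-Coste \cite{CSC}. The IMS localisation formula was applied to nodal domains by Charron and L\'ena \cite{CL}. Lemma~\ref{lemTube} is a form of Kneser's inequality for parallel sets \cite{Kn}, and Lemma~\ref{lemWeyl} is the classical Dirichlet bracketing, used for this purpose in \cite{vdBG}.

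Gittins and L\'ena ask whether large curvature at a boundary point is enough, by itself, to produce many Courant-sharp eigenvalues. A variant of our argument shows that, for convex sets, it is not.

\begin{prop}\label{propConvex}
Let $\Omega$ be convex, with no smoothness assumption, and let $r$ be its inradius. If $\mu_k$ is Courant-sharp, then, for some $c_n$ and $c_n'$ depending only on $n$,
\[
\mu_k\le\frac{c_n}{r^2}\le c_n\frac{\rho^4}{|\Omega|^{2/n}}\qquad\text{and}\qquad k\le c_n'\frac{|\Omega|}{r^n}\le c_n'\,\rho^{2n}.
\]
\end{prop}

\subsection{Organisation of the article}

Section~\ref{secPrelim} recalls the classical facts that we use. In Sections~\ref{secTube}, \ref{secCut} and \ref{secNodal}, we bound $\nu(u)$ from above, and in Section~\ref{secWeyl} we bound the counting function from below. We compare the two bounds in Section~\ref{secProof}, which proves Proposition~\ref{propMain} and Corollary~\ref{corGL}. Section~\ref{secConvex} contains the proof of Proposition~\ref{propConvex} and is not needed for the other results.

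\section{Preliminaries}\label{secPrelim}

\subsection{Notation and classical results}

We set $d(x):=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega$. For a non-zero $f\in H^1(\Omega)$, we write
\[
\Ray(f):=\frac{\int_\Omega|\nabla f|^2\,dx}{\int_\Omega f^2\,dx},\qquad S(f):=\{x\in\Omega\,;\,f(x)\ne0\}.
\]
Let $\Lambda$ be the first Dirichlet eigenvalue of a ball of volume $1$ in $\RR^n$. The Faber--Krahn inequality states that
\begin{equation}\label{eqFK}
\Ray(f)^{n/2}\,|S(f)|\ge\Lambda^{n/2}\qquad\text{for all non-zero }f\in H^1_0(\Omega).
\end{equation}
With $w_n:=\omega_n/(2\pi)^n$, Pleijel's constant satisfies \cite[Section II.9]{BM}
\begin{equation}\label{eqGamma}
\gamma:=\frac1{w_n\Lambda^{n/2}}<1.
\end{equation}
For $n=2$, we have $\gamma=4/j_{0,1}^2<0.692$.

\subsection{Restriction to a nodal domain}

An eigenpair $(\mu,u)$ satisfies
\begin{equation}\label{eqWeak}
\int_\Omega\nabla u\cdot\nabla v\,dx+\int_{\partial\Omega}\beta uv\,d\sigma=\mu\int_\Omega uv\,dx\qquad\text{for all }v\in H^1(\Omega).
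\end{equation}

\begin{lem}\label{lemRestrict}
If $D$ is a nodal domain of $u$, then $u_D:=u\mathbf 1_D$ belongs to $H^1(\Omega)$ and $\Ray(u_D)\le\mu$.
\end{lem}

\begin{proof}
We may assume that $u>0$ in $D$. The function $u$ is smooth in $\Omega$ and vanishes on $\Omega\cap\partial D$. Hence $u_D$ is locally Lipschitz in $\Omega$, with $\nabla u_D=\mathbf 1_D\nabla u$ almost everywhere, and so $u_D\in H^1(\Omega)$. The inequalities $0\le u_D\le\max(u,0)$ pass to the traces, so $uu_D\ge0$ on $\partial\Omega$. Now take $v=u_D$ in \eqref{eqWeak}.
\end{proof}

\section{Volume of the inner tubular neighbourhood}\label{secTube}

For $t>0$, let $\tau(t):=|\{x\in\Omega\,;\,d(x)<t\}|$.

\begin{lem}\label{lemTube}
If $\Omega$ is a union of open balls of radius $r$, then, for all $t>0$,
\begin{equation}\label{eqTube}
\tau(t)\le\frac{nt}r\,|\Omega|.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $t<r$. Cover a compact set $E\subset\Omega$ by finitely many distinct balls $B(z_i,r)\subset\Omega$. The cells
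\[
P_i:=\{x\in B(z_i,r)\,;\,|x-z_i|<|x-z_j|\text{ for all }j\ne i\}
\]
are convex and disjoint, and they cover $E$ up to a null set. Shrink each $P_i$ towards $z_i$ by the factor $1-t/r$. The image lies in $P_i\cap B(z_i,r-t)$, so the images are disjoint and $d\ge t$ on them. Therefore
\[
|\Omega|-\tau(t)\ge(1-t/r)^n|E|\ge(1-nt/r)|E|.
\]
We conclude by letting $E$ exhaust $\Omega$.
\end{proof}

\section{Cut-off functions}\label{secCut}

Fix an eigenpair $(\mu,u)$ and a length $\delta>0$. We set
\[
\theta:=\frac\pi2\min\left(1,\frac d\delta\right),\qquad\varphi_0:=\sin\theta,\qquad\varphi_1:=\cos\theta,\qquad m:=\mu+\frac{\pi^2}{4\delta^2}.
\]
For a nodal domain $D$, let $f_i:=\varphi_iu_D$. Since $d$ is $1$-Lipschitz, $f_0\in H^1_0(\Omega)$, $f_1\in H^1(\Omega)$ and $|\nabla\theta|\le\pi/(2\delta)$. Moreover, $S(f_1)\subset D\cap\{d<\delta\}$. Almost everywhere,
\[
f_0^2+f_1^2=u_D^2,\qquad|\nabla f_0|^2+|\nabla f_1|^2=|\nabla u_D|^2+|\nabla\theta|^2u_D^2.
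\]
By Lemma~\ref{lemRestrict}, it follows that
\[
\int_\Omega\left(|\nabla f_0|^2+|\nabla f_1|^2\right)dx\le m\int_\Omega\left(f_0^2+f_1^2\right)dx.
\]
Hence, for $i=0$ or $i=1$, the function $f_i$ is non-zero and $\Ray(f_i)\le m$. We call $D$ a \emph{bulk domain} if this holds for $i=0$, and a \emph{boundary domain} otherwise. Their numbers are denoted by $\nu_0$ and $\nu_1$.

\section{Estimates of the nodal count}\label{secNodal}

\subsection{A Faber--Krahn inequality without boundary condition}

We set $A_n:=(n+2)\,2^{n(n+2)/2}/(2\omega_n)$, so that $A_2=32/\pi$.

\begin{lem}\label{lemRough}
Let $\Omega$ be a union of open balls of radius $r$, and let $m\ge r^{-2}$. Every non-zero $f\in H^1(\Omega)$ with $\Ray(f)\le m$ satisfies
\[
A_n\,m^{n/2}\,|S(f)|\ge1.
\]
\end{lem}

\begin{proof}
Let $b:=(2^{n+2}m)^{-1/2}\le r$, and consider
\[
I:=\iint_{|h|<2b,\ [x,x+h]\subset\Omega}|f(x+h)-f(x)|^2\,dx\,dh.
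\]
For smooth $f$, we have $|f(x+h)-f(x)|^2\le|h|^2\int_0^1|\nabla f(x+th)|^2\,dt$. For fixed $h$, the integral in $x$ is therefore at most $|h|^2\int_\Omega|\nabla f|^2\,dx$, and this extends to $H^1(\Omega)$ by density. Integrating in $h$, we find
\[
I\le\frac n{n+2}\,\omega_n(2b)^{n+2}\,m\int_\Omega f^2\,dx=\frac n{n+2}\,\omega_nb^n\int_\Omega f^2\,dx.
\]
On the other hand, each $x\in\Omega$ lies in some ball $B\subset\Omega$ of radius $b$. Whenever $x+h\in B\setminus S(f)$, the pair $(x,h)$ is in the domain of integration and the integrand equals $f(x)^2$. Thus
\[
I\ge\left(\omega_nb^n-|S(f)|\right)\int_\Omega f^2\,dx.
\]
Together, these give $|S(f)|\ge\frac2{n+2}\,\omega_nb^n=A_n^{-1}m^{-n/2}$.
\end{proof}

\subsection{Number of nodal domains}

Assume that $\Omega$ is a union of open balls of radius $r$ and that $\mu\ge r^{-2}$. Let $\delta$ and $m$ be as in Section~\ref{secCut}. By \eqref{eqFK} applied to $f_0$, a bulk domain has volume at least $(\Lambda/m)^{n/2}$. By Lemma~\ref{lemRough} applied to $f_1$, a boundary domain meets $\{d<\delta\}$ in a set of volume at least $A_n^{-1}m^{-n/2}$. The nodal domains are disjoint, so
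\[
\nu_0\le\gamma w_n\,m^{n/2}|\Omega|,\qquad\nu_1\le A_n\,m^{n/2}\tau(\delta).
\]
With \eqref{eqTube}, we obtain
\begin{equation}\label{eqNodal}
\nu(u)\le m^{n/2}|\Omega|\left(\gamma w_n+nA_n\frac\delta r\right).
\end{equation}

\section{A lower bound for the counting function}\label{secWeyl}

For $\mu>0$, let $N(\mu):=\sharp\{j\,;\,\mu_j<\mu\}$.

\begin{lem}\label{lemWeyl}
For all $\ell>n\pi/\sqrt\mu$,
\[
N(\mu)\ge w_n\left(\sqrt\mu-\frac{n\pi}\ell\right)^n\left(|\Omega|-\tau(\ell)\right).
\]
\end{lem}

\begin{proof}
Consider a grid of open cubes of side $a:=\ell/\sqrt n$. Those that meet $\{d\ge\ell\}$ are contained in $\Omega$, and there are at least $a^{-n}(|\Omega|-\tau(\ell))$ of them. The Dirichlet eigenvalues of such a cube are $\pi^2|\alpha|^2/a^2$, with $\alpha\in\{1,2,\dots\}^n$. Put $T:=a\sqrt\mu/\pi$. The unit cubes $\alpha-[0,1)^n$ with $|\alpha|<T$ cover the points of $B(0,T-\sqrt n)$ with positive coordinates. So each cube of the grid has at least
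\[
2^{-n}\omega_n(T-\sqrt n)^n=w_na^n\left(\sqrt\mu-n\pi/\ell\right)^n
\]
Dirichlet eigenvalues below $\mu$. The corresponding eigenfunctions of the cubes in $\Omega$, extended by zero, span a subspace of $H^1_0(\Omega)$ on which $\Ray<\mu$. The boundary term in \eqref{eqWeak} vanishes on this subspace, so its dimension is at most $N(\mu)$ by the min-max principle.
\end{proof}

\section{Upper bounds for Courant-sharp eigenvalues}\label{secProof}

\subsection{Proof of Proposition~\ref{propMain}}\label{ssecMain}

By \eqref{eqGamma}, we can fix $s>0$ and $t>n\pi$, depending only on $n$, so large that
\[
p:=\left(1+\frac{\pi^2}{4s^2}\right)^{n/2}\quad\text{and}\quad q:=\left(1-\frac{n\pi}t\right)^n\quad\text{satisfy}\quad q>\gamma p.
\]
Let $u$ be an eigenfunction for $\mu=\mu_k$ with $\nu(u)=k$, so that $N(\mu)<\nu(u)$. Put $\xi:=r\sqrt\mu$, and suppose that $\xi\ge1$. We apply \eqref{eqNodal} with $\delta=s/\sqrt\mu$, and Lemmas~\ref{lemWeyl} and \ref{lemTube} with $\ell=t/\sqrt\mu$. After division by $\mu^{n/2}|\Omega|$, this gives
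\[
q\,w_n\left(1-\frac{nt}\xi\right)<p\left(\gamma w_n+\frac{nA_ns}\xi\right),
\]
that is,
\[
\xi<\xi_n:=\frac{n\,(qt+psA_n/w_n)}{q-\gamma p}.
\]
Since $\xi_n>1$, this also holds if $\xi<1$. We have proved the first inequality in \eqref{eqMain}, with $C_n=\xi_n^2$.

Next, apply Lemma~\ref{lemRough} to each $u_D$, with $m=C_nr^{-2}$. Each of the $k$ nodal domains has volume at least $r^n/(A_nC_n^{n/2})$. This is the second inequality, with $C_n'=A_nC_n^{n/2}$.

For $n=2$, take $s=5$ and $t=250$. Then $p<1.1$, $0.95<q<0.951$ and $A_2/w_2=128$, so that $\xi_2<1884/0.1888<10^4$. The stated values of $C_2$ and $C_2'$ follow. \qed

\subsection{Proof of Corollary~\ref{corGL}}

Let $x\in\Omega$. If $d(x)\ge\delta_0$, then $B(x,\delta_0)\subset\Omega$. Otherwise, write $x=y+d(x)\mathbf n(y)$, where $y$ is a nearest boundary point. The ball $B(y+\delta_0\mathbf n(y),\delta_0)$ contains $x$ and does not meet $\partial\Omega$, so it lies in $\Omega$. Hence Proposition~\ref{propMain} applies with $r=\delta_0$. Inequality \eqref{eqGeneral} follows, because $C_n\delta_0^{-2}$ is the geometric mean of the two entries of the maximum.

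If $\Omega$ is convex, Blaschke's rolling theorem \cite{BS} states that $B(y+t_+\mathbf n(y),t_+)\subset\Omega$ for every $y\in\partial\Omega$. Thus $\delta_0=t_+$ and $|\Omega|\ge\omega_nt_+^n$, and \eqref{eqMain} gives
\[
\mu_k\le\frac{C_n}{\omega_n^{2/n}}\,\frac{|\Omega|^{2/n}}{t_+^4},\qquad k\le\frac{C_n'}{\omega_n}\,\frac{|\Omega|^2}{t_+^{2n}}.
\]
These inequalities imply \eqref{eqGL}. \qed

\begin{rem}
The explicit planar bounds of \cite[Propositions 7.1 and 8.2]{GL} are also recovered. Each is a maximum with one entry equal to $|\Omega|\delta_0^{-4}$ and another at least $(6000\rho^2)^4/|\Omega|$, for the constants in Table 1 of \cite{GL}. Since $\rho^4\ge4\pi$, the latter exceeds $10^{17}/|\Omega|$, whereas $C_2^2=10^{16}$ in \eqref{eqGeneral}. For the disc of unit area, we obtain $\mu_k\le\pi\times10^8$, compared with $2.67\times10^{17}$ in \cite{GL}.
\end{rem}

\section{Geometric upper bounds for convex domains}\label{secConvex}

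In this section, $\Omega$ is convex with inradius $r$, and the origin is chosen so that $B(0,r)\subset\Omega$. By convexity, for $0<t\le r$,
\begin{equation}\label{eqHomothety}
(1-t/r)\Omega+B(0,t)\subset\Omega,\qquad\Omega+B(0,t)\subset(1+t/r)\Omega.
\end{equation}
The first inclusion shows that \eqref{eqTube} still holds, so only the count of the boundary domains has to change. As in \cite[Appendix A]{GL}, we cut $\Omega$ into convex cells and use the Payne--Weinberger inequality \cite{PW,Be}: if $K$ is a convex open set of diameter at most $a$ and $f\in H^1(K)$, then
\begin{equation}\label{eqPW}
\int_Kf^2\,dx-\frac1{|K|}\left(\int_Kf\,dx\right)^2\le\frac{a^2}{\pi^2}\int_K|\nabla f|^2\,dx.
\end{equation}

\begin{lem}\label{lemCells}
Let $\delta>0$ and $m\ge\max(4r^{-2},\delta^{-2})$. Let $g_1,\dots,g_J\in H^1(\Omega)$ be non-zero, with $\Ray(g_j)\le m$. If the sets $S(g_j)$ are disjoint and contained in $\{d<\delta\}$, then
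\[
J\le B_n\,m^{n/2}|\Omega|\,\frac\delta r,\qquad\text{where }B_n:=(n/4)^{n/2}\left(2^{n+1}+3n\right).
\]
\end{lem}

\begin{proof}
Consider a grid of open cubes of diameter $a:=2/\sqrt m\le\min(r,2\delta)$. Since $\Ray(g_j)\le m$, there is a cube $Q_j$ such that, with $K_j:=Q_j\cap\Omega$,
\[
\int_{K_j}g_j^2\,dx>0\qquad\text{and}\qquad\int_{K_j}|\nabla g_j|^2\,dx\le m\int_{K_j}g_j^2\,dx.
\]
By \eqref{eqPW} and the Cauchy--Schwarz inequality,
\[
|S(g_j)\cap K_j|\ge(1-4/\pi^2)|K_j|>\tfrac12|K_j|.
\]
The cubes $Q_j$ are therefore distinct. Each of them meets $\{d<\delta\}$, so it lies in $(1+a/r)\Omega$ by \eqref{eqHomothety}, and it does not meet $\{d\ge\delta+a\}$. Comparing volumes and using \eqref{eqTube}, we find
\[
J\left(\frac a{\sqrt n}\right)^n\le\left((1+a/r)^n-1\right)|\Omega|+\tau(\delta+a)\le\frac{2^na+n(\delta+a)}r\,|\Omega|.
\]
The result follows from $a\le2\delta$.
\end{proof}

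\begin{proof}[Proof of Proposition~\ref{propConvex}]
Suppose that $\mu\ge4r^{-2}$. Lemma~\ref{lemCells}, applied to the functions $f_1$ of the boundary domains, gives \eqref{eqNodal} with $B_n$ in place of $nA_n$. The argument of Subsection~\ref{ssecMain} then yields $\mu_k\le c_nr^{-2}$ for some $c_n\ge4$. Applying Lemma~\ref{lemCells} to the functions $u_D$, with $\delta=2r$ and $m=c_nr^{-2}$, we obtain $k\le2B_nc_n^{n/2}|\Omega|r^{-n}$.

Finally, the sets $\{d>t\}$ are convex subsets of $\Omega$, so their perimeters are at most $|\partial\Omega|$. By the coarea formula, $|\Omega|\le r|\partial\Omega|$, that is, $r^{-1}\le\rho^2|\Omega|^{-1/n}$. This gives the bounds in terms of $\rho$.
\end{proof}

\begin{rem}
The bounds in terms of the inradius have the right order. Let $L$ be a positive integer, $\Omega=(0,L)\times(0,1)^{n-1}$ and $\beta=0$. Then $\cos(\pi x_1)$ is an eigenfunction for $\mu_{L+1}=\pi^2$ with $L+1$ nodal domains, while $r=1/2$ and $|\Omega|=L$.
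\end{rem}

\end{document}
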